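\documentclass{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\oO}{\overline{O}}

\begin{document}
\title[The moduli stack of parabolic $G$-bundles]{The moduli stack of parabolic $G$-bundles, rigid nilpotent orbits, and the Deligne-Simpson problem}
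\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beilinson and Drinfeld showed that the stack of $G$-bundles on a curve of genus at least two is ``very good''. Soibelman studied this property for parabolic vector bundles in lower genus and asked about other groups. We give a necessary and sufficient condition for every reductive group, every curve and every choice of parabolic subgroups. It consists of one inequality for each fundamental coweight and one for each nonzero rigid nilpotent orbit. The second family is empty for $\mathrm{GL}(n)$. In general it cannot be omitted, although it follows from the first outside a borderline case. As an application, we obtain irreducibility results for the Deligne-Simpson problem in all types.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Very Good Property}
Beilinson and Drinfeld \cite{BD} call a smooth equidimensional complex stack \emph{very good} if, for every $n>0$, the points with $n$-dimensional automorphism group have codimension greater than $n$. They established this for the stack of $G$-bundles when $G$ is semisimple and the curve has genus $g>1$. Baraglia, Kamgarpour and Varma \cite{BKV} extended their theorem to parahoric torsors, again for $g>1$.

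Let $m$ be the least dimension of an automorphism group. Following Soibelman \cite{So1}, a stack is \emph{almost very good} if, for every $n>0$, the points with $(m+n)$-dimensional automorphism group have codimension greater than $n$. The main theorem of \cite{So1} says that the stack of parabolic vector bundles on $\mathbb{P}^1$ is almost very good when the dimension vector $\alpha$ lies in the fundamental region and has positive defect $\delta(\alpha)$. The sequel \cite{So2} gives a necessary and sufficient condition for vector bundles in any genus, in terms of an extremal decomposition of $\alpha$. Both papers are modelled on Crawley-Boevey's work on quivers \cite{CB}. The case of other reductive groups is raised in \cite[Section 1.5]{So1}, and we settle it here.

\subsection{The Very Good Property for Moduli of Parabolic $G$-Bundles}
Let $G$ be a connected reductive complex group, not a torus, with maximal torus $T$, roots $\Phi$ and Weyl group $W$. Put $\fg'=[\fg,\fg]$, and regard the fundamental coweights as elements of $\ft\cap\fg'$. Let $X$ be a smooth connected projective curve of genus $g$ with distinct points $x_1,\dots,x_k$. Fix parabolic subgroups $P_1,\dots,P_k$ with Levi factors $L_i\supset T$, and put $Y=\prod_i G/P_i$.

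A \emph{parabolic $G$-bundle} $\E$ is a $G$-bundle $E$ on $X$ together with a reduction to $P_i$ at each $x_i$. These form a smooth stack $\B$ of pure dimension $(g-1)\dim G+\dim Y$. Let $\B^n$ be the locus where $\dim\Aut(\E)=\dim Z(G)+n$, and put
\[
\eta(\B)=\inf_{n>0}\,(\codim\B^n-n).
\]
The \emph{defect} of an element $x\in\fg$ with adjoint orbit $O$ is
\[
\Delta(x)=(g-1)\dim O+\frac12\sum_{i=1}^k\bigl(\dim O-\dim(\oO\cap\fl_i)\bigr).
\]
For semisimple $x$ this is a count of roots (Section \ref{s:levi}). For nilpotent $x$ it is determined by the dimensions and closure order of nilpotent orbits. A nilpotent element is \emph{rigid} if its orbit is not induced from a proper Levi subalgebra \cite{LS}. Our main result is the following.

\begin{thm}\label{main}
The stack $\B$ is almost very good if and only if
\begin{itemize}
\item[(a)] $\Delta(\omega)\ge2$ for every fundamental coweight $\omega$, and
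\item[(b)] $\Delta(e)\ge1$ for every nonzero rigid nilpotent element $e$.
\end{itemize}
In that case $m=\dim Z(G)$. Moreover, whenever all $\Delta(\omega)\ge1$, the number $\eta(\B)$ is the least of the numbers $\Delta(\omega)-1$ and $\Delta(e)$, with $\omega$ and $e$ as above.
\end{thm}

For $\mathrm{GL}(n)$ condition (b) is empty. In the notation of \cite{So1}, and for $g=0$, condition (a) says that $p(\alpha)>p(\beta)+p(\alpha-\beta)$ whenever $\beta$ and $\alpha-\beta$ are dimension vectors of nonzero parabolic bundles. By \cite[Section 3]{So1}, this is implied by the hypothesis of the main theorem there.

In other types (a) does not imply (b), as Examples \ref{g2} and \ref{so9} show. The implication can fail only in a narrow range.

\begin{thm}\label{redundant}
Assume (a). Then $\Delta(e)\ge0$ for every nilpotent $e$. Condition (b) holds unless $g=0$ and there is a fundamental coweight $\omega$ with $\Delta(\omega)=2$ such that, for every $i$, some component of $G\omega\cap\fl_i$ of maximal dimension lies in $[\fl_i,\fl_i]$.

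In particular, (a) implies (b) if $g\ge1$, if all $\Delta(\omega)\ge3$, or if some $P_i$ is a Borel subgroup.
\end{thm}

On $\mathbb{P}^1$, the trivial bundle decides the question.

\begin{thm}\label{quotient}
For $X=\mathbb{P}^1$, the stack $\B$ is almost very good if and only if the quotient stack $(G/Z(G))\backslash Y$ is very good.
\end{thm}

For a Levi subgroup $L$, let $\rho(L)$ be the maximum of $\dim Ly/\dim Gy$ over nonzero nilpotent $y\in\fl$, with $\rho(T)=0$. This invariant was introduced by Bezrukavnikov, Liebeck, Shalev and Tiep \cite{BLST}, who denote it $\alpha(L)$. Let $d_G$ be the least of the numbers $\dim G\omega$.

\begin{cor}\label{explicit}
Let $X=\mathbb{P}^1$, let $G$ be simple, and let all $P_i$ be proper.
\begin{enumerate}
\item If all $P_i$ are Borel subgroups, then $\B$ is very good if and only if $k\ge4$, or $k=3$ and $G$ is not of type $A_1$.
\item If $\sum_i(1-\rho(L_i))>2+2/d_G$, then $\B$ is very good.
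\item For $G$ of type $G_2,F_4,E_6,E_7,E_8$, the stack $\B$ is very good for all choices of the $P_i$ if and only if $k\ge4,5,6,6,5$, respectively.
\end{enumerate}
\end{cor}

\subsection{The Deligne-Simpson problem and the very good property}
Let $G$ be semisimple and simply connected, and let $\zeta_i\in\ft$ have centralizer $L_i$. Let $C_i\subset G$ be the conjugacy class of $\exp(-2\pi\sqrt{-1}\,\zeta_i)$. The additive and multiplicative Deligne-Simpson problems concern the varieties
\[
ADS=\{(A_i)\in\textstyle\prod_i G\zeta_i\mid\sum_i A_i=0\},\qquad
MDS=\{(A_i)\in\prod_i C_i\mid A_1\cdots A_k=1\}.
\]
Put $N=2\dim Y-\dim G$.

\begin{thm}\label{ds}
Assume (a), with $g=0$.
\begin{enumerate}
\item $ADS$ is a nonempty complete intersection of dimension $N$. It is irreducible if and only if (b) holds.
\item Suppose that (b) holds and that no root takes a nonzero integer value on any $\zeta_i$. Then $MDS$ is a nonempty irreducible complete intersection of dimension $N$.
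\end{enumerate}
\end{thm}

The corresponding irreducibility statements for $\mathrm{GL}(n)$ are in \cite[Section 1.4]{So1}; see also \cite{Shu} for character varieties. For reductive groups and generic regular semisimple classes, the character varieties are studied by point counting in \cite{KNWG}. Theorem \ref{ds} requires neither genericity nor regularity.

\subsection{Further Discussion}
Like the main theorem of \cite{So1}, Theorem \ref{main} concerns bundles of all degrees at once. When (a) holds and (b) fails on $\mathbb{P}^1$, the failure occurs in the component of the trivial bundle. We do not determine which other components are then very good, and we do not treat general parahoric structures. In Examples \ref{g2} and \ref{so9}, the orbit violating (b) has a fundamental coweight as its Jacobson--Morozov element. We do not know whether such orbits always suffice in (b).

\subsection{Plan}
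Section 2 relates defects to Levi subgroups and to fixed points on flag varieties. Section 3 bounds nilpotent defects by means of a moment map and proves Theorem \ref{redundant}. Section 4 computes the dimension of the stack of infinitesimal automorphisms and proves Theorems \ref{main} and \ref{quotient}. Section 5 contains Corollary \ref{explicit} and the examples, and Section 6 proves Theorem \ref{ds}. Standard facts about nilpotent orbits can be found in \cite{CM}.

\section{Defects and Flag Varieties}

\subsection{Outline}
We first reduce the inequalities attached to Levi subgroups to the maximal ones. We then use Springer theory to express nilpotent defects through fixed loci, and we bound the defect of an induced orbit. All Levi subgroups are taken to contain $T$.

\subsection{Levi subgroups}\label{s:levi}
For a Levi subgroup $M$ put $z(M)=\dim Z(M)-\dim Z(G)$. Given $w=(w_i)\in W^k$, the groups $M\cap w_iP_iw_i^{-1}$ are parabolic in $M$. Write $\B_{M,w}$, $Y_{M,w}$ and $\Delta^{M,w}$ for the stack, the product of flag varieties and the defect attached to them. Define the integer
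\begin{equation}\label{roots}
\Delta_w(M)=\dim\B-\dim\B_{M,w}
=\sum_{\gamma\in\Phi\setminus\Phi_M}\Bigl(g-1+\tfrac12\#\{i\mid\gamma\notin w_i\Phi_{L_i}\}\Bigr).
\end{equation}
Suppose $s\in\ft$ has centralizer $M$. Then $Gs\cap\fl_i$ is the union, over $w_i\in W$, of the orbits $L_i\,w_i^{-1}s$, which have dimension $|w_i\Phi_{L_i}\setminus\Phi_M|$. Hence
\begin{equation}\label{semisimple}
\Delta(s)=\min_w\Delta_w(M).
\end{equation}
Put
\[
\Delta_*=\min_\omega\Delta(\omega),\qquad
\kappa=\min_{M\ne G,\ w}\bigl(\Delta_w(M)-z(M)\bigr).
\]

\begin{lmm}\label{maximal}
We have $\kappa\le\Delta_*-1$. If $\Delta_*\ge1$, then for each $M\ne G$ and each $w$ there is a maximal proper Levi subgroup $M'\supset M$ with
\[
\Delta_w(M)-z(M)\ge\Delta_w(M')-1,
\]
and consequently $\kappa=\Delta_*-1$.
\end{lmm}

\begin{proof}
The maximal proper Levi subgroups have $z=1$ and are the $W$-conjugates of the centralizers of the fundamental coweights. By \eqref{semisimple}, the minimum of $\Delta_w(M')$ over these subgroups and all $w$ is $\Delta_*$. This gives the first claim.

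For the second, use induction on $z(M)$, the case $z(M)=1$ being trivial. Restrict the roots to $\fz(\fm)$. For each line $\ell$ spanned by a nonzero restriction, the roots restricting into $\ell$ define a Levi subgroup $M_\ell\supset M$ with $z(M_\ell)=z(M)-1$. If $M''\supset M$ is maximal proper, then $\Phi\setminus\Phi_{M''}$ is a disjoint union of sets $\Phi_{M_\ell}\setminus\Phi_M$. By \eqref{roots}, the positive number $\Delta_w(M'')$ is therefore a sum of integers of the form $\Delta_w(M)-\Delta_w(M_\ell)$. One of them is at least $1$. For that $\ell$ we have $\Delta_w(M)-z(M)\ge\Delta_w(M_\ell)-z(M_\ell)$, and the induction hypothesis applies to $M_\ell$.
\end{proof}

\subsection{Fixed points of nilpotent elements}
Let $P$ be a parabolic subgroup with Levi factor $L$. Let $e$ be nilpotent with orbit $O$, and let $(G/P)^e$ be the variety of conjugates of $\fp$ containing $e$. The Springer fiber $S^G_e=(G/B)^e$ has dimension $b_G(e)=\frac12(|\Phi|-\dim O)$. The set $\oO\cap\fl$ is a finite union of nilpotent $L$-orbits. Put
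\[
b(O,L)=\min_{y\in\oO\cap\fl}b_L(y)=\tfrac12\bigl(|\Phi_L|-\dim(\oO\cap\fl)\bigr).
\]

\begin{lmm}\label{fibers}
For $x\in\oO\cap\fp$, the Borel subalgebras of $\fp$ containing $x$ form a nonempty variety of dimension at least $b(O,L)$.
\end{lmm}

\begin{proof}
This variety is $S^L_y$, where $y$ is the projection of $x$ to $\fl$. The element $y$ is a limit of conjugates of $x$ under a cocharacter of $Z(L)$, so $y\in\oO$.
\end{proof}

Let $V_{O,\psi}$ denote the Springer representations of $W$, normalized so that $W$ acts trivially on $H^0(S^G_e)$. We use three known facts.
\begin{itemize}
\item[(S1)] Every irreducible representation of $W$ is some $V_{O,\psi}$. Its multiplicity in $H^*(S^G_y)$ is the total dimension of the stalk of $IC(\oO,\psi)$ at $y$ \cite{BM}. So it can occur only if $y\in\oO$, and $V_{O,1}$ does occur for every $y\in\oO$.
\item[(S2)] For nilpotent $y\in\fl$, we have $H^*(S^G_y)\cong\operatorname{Ind}_{W_L}^W H^*(S^L_y)$ as ungraded representations \cite{AL,Lu2}.
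\item[(S3)] Suppose a Springer representation of $W_L$ attached to the orbit $Ly'$ occurs in the restriction of $V_{O,1}$. Then the points of $(G/P)^e$ at which the Levi component of $e$ lies in $Ly'$ form a locus of dimension $b_G(e)-b_L(y')$ (\cite[Section 3]{BM}, \cite[Theorem 8.3]{Lu1}).
\end{itemize}

\begin{prp}\label{fixed}
The codimension of $(G/P)^e$ in $G/P$ is $\frac12(\dim O-\dim(\oO\cap\fl))$. Consequently,
\[
\Delta(e)=(g-1)\dim O+\codim Y^e .
\]
\end{prp}

\begin{proof}
The claim is that $\dim(G/P)^e=b_G(e)-b(O,L)$. The inequality $\le$ follows by applying Lemma \ref{fibers} to the fibers of $S^G_e\to(G/P)^e$.

For the converse, choose $y\in\oO\cap\fl$ with $b_L(y)=b(O,L)$. By (S1), $V_{O,1}$ occurs in $H^*(S^G_y)$. By (S2) and Frobenius reciprocity, its restriction to $W_L$ has an irreducible constituent in common with $H^*(S^L_y)$. Let $Ly'$ be the orbit attached to that constituent. By (S1) for $L$ we have $y\in\overline{Ly'}$, so $b_L(y')\le b_L(y)$. Now (S3) gives $\dim(G/P)^e\ge b_G(e)-b(O,L)$.
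\end{proof}

\subsection{Induced orbits}

\begin{lmm}\label{induced}
If the orbit $O$ of $e$ is induced from the orbit $O_M$ of $e_M\in\fm$, then $\Delta(e)\ge\Delta_w(M)+\Delta^{M,w}(e_M)$ for some $w\in W^k$.
\end{lmm}

\begin{proof}
Let $Q=MU$ be a parabolic subgroup. By \cite{LS},
\[
\oO=G\cdot(\oO_M+\fu),\qquad \dim O=\dim O_M+|\Phi\setminus\Phi_M|.
\]
Take $y\in\oO\cap\fl_i$. The set $\{hQ\mid h^{-1}y\in\oO_M+\fu\}$ is nonempty, projective and stable under the torus $Z(L_i)^\circ$, so it has a fixed point. Every fixed point of this torus on $G/Q$ is $L_i$-conjugate to a $T$-fixed point. Hence, for some $w_i\in W$ and with $L=w_iL_iw_i^{-1}$, the element $w_iy$ is $L$-conjugate to an element of
\[
\fl\cap(\oO_M+\fu)=(\fl\cap\oO_M)+(\fl\cap\fu).
\]
This set is stable under the parabolic subgroup $L\cap Q$ of $L$. Its $L$-saturation therefore has dimension at most $\dim(\fl\cap\oO_M)+2\dim(\fl\cap\fu)$. It follows that, for some $w_i$,
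\[
\dim(\oO\cap\fl_i)\le\dim(\oO_M\cap w_i\fl_i)+|w_i\Phi_{L_i}\setminus\Phi_M|.
\]
Substitute this into the definition of $\Delta(e)$ and compare with \eqref{roots}.
\end{proof}

\section{The Moment Map}

\subsection{Outline}
For a Levi subgroup $M$ and $w\in W^k$, put
\[
z_w(M)=\dim\Bigl(\fz(\fm)\cap\fg'\cap\bigcap_i w_i[\fl_i,\fl_i]\Bigr)\le z(M).
\]
The goal of this section is the following bound.

\begin{thm}\label{bound}
Let $e\ne0$ be nilpotent. Then $\Delta(e)\ge\min(0,\kappa)$. If $g=0$ and $\Delta_w(M)-z_w(M)\ge2$ for all $M\ne G$ and all $w$, then $\Delta(e)\ge1$.
\end{thm}

For $g\ge1$ we have $\Delta(e)\ge0$ by definition. The numbers involved do not change when $G$ is replaced by its derived group. In proving the theorem we may thus assume that $g=0$ and $G$ is semisimple.

The isotropy argument below is modelled on Ginzburg's treatment of the global nilpotent cone \cite{Gi}. Deducing irreducibility of a moment map fiber from normality is also a known device; see \cite{KLS}.

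\subsection{The reducible locus}
Let $\tY=\prod_iG/[P_i,P_i]$, a torsor over $Y$ under a torus. Identify $\fg$ with $\fg^*$ by the Killing form. For $v\in T^*\tY$, let $(A_1,\dots,A_k)$ be its image under the moment map of $G^k$. The moment map of the diagonal $G$ is $\mu(v)=\sum A_i$. Let $H$ be the scheme $\mu^{-1}(0)$ and put $d=2\dim\tY-\dim G$. Every component of $H$ has dimension at least $d$.

Call $v\in H$ \emph{reducible} if the $A_i$ lie in a common proper parabolic subalgebra. This is a closed condition. The centralizer of a noncentral element of a reductive Lie algebra lies in a proper parabolic subalgebra: use the semisimple part if that is noncentral, and the Jacobson--Morozov parabolic otherwise. So an irreducible point has finite stabilizer, and $H$ is smooth of dimension $d$ there.

\begin{prp}\label{reducible}
The reducible locus has dimension at most
\[
d-\min_{M\ne G,\ w}\bigl(\Delta_w(M)-z_w(M)\bigr).
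\]
\end{prp}

\begin{proof}
Fix a proper parabolic subgroup $Q=MU$ and $w\in W^k$. Let $C$ and $Z$ be the preimages in $\tY$ of $\prod Qw_iP_i/P_i$ and of $\prod Mw_iP_i/P_i=Y_{M,w}$. A unipotent element fixing a point of $G/P_i$ acts trivially on the torus fiber above it. Hence there is a smooth $M^k$-equivariant retraction $\pi\colon C\to Z$ whose fibers are the $U^k$-orbits.

Let $R\subset H$ consist of the covectors based in $C$ for which all $A_i$ lie in $\fq$ and the projections $\bar A_i\in\fm$ lie in no common proper parabolic subalgebra of $\fm$. By choosing a minimal parabolic subalgebra containing the $A_i$, we see that finitely many sets $G\cdot R$ cover the reducible locus.

Since $\fq=\fu^\perp$, a covector $v\in R$ vanishes on the fibers of $\pi$. So $v|_C=\pi^*\bar v$ for a unique $\bar v\in T^*Z$, and the moment map of $M^k$ sends $\bar v$ to $(\bar A_i)$. Consider
\[
\phi\colon G\times R\longrightarrow T^*\tY\times T^*Z,\qquad (h,v)\longmapsto(hv,\bar v).
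\]
The Liouville forms of the two factors have the same pullback to any smooth subvariety of $G\times R$. Indeed, the derivative of $h$ contributes $\langle\mu(v),h^{-1}dh\rangle=0$, and what remains is the identity $v|_C=\pi^*\bar v$. By generic smoothness, the image of $\phi$ is isotropic for the difference of the two symplectic forms. Its dimension is thus at most $\dim\tY+\dim Z$.

The image is stable under $M$ acting on the second factor alone, because $\phi(ha^{-1},av)=(hv,a\bar v)$ for $a\in M$. An element of $\fm$ stabilizing $\bar v$ centralizes all $\bar A_i$, so it lies in $\fz(\fm)$. It also stabilizes the base point of $\bar v$, so it lies in each $w_i[\fl_i,\fl_i]$. The fibers of the projection from the image of $\phi$ onto $G\cdot R$ therefore have dimension at least $\dim M-z_w(M)$. Since $\dim\tY-\dim Z=\dim Y-\dim Y_{M,w}$, we obtain
\[
\dim G\cdot R\le\dim\tY+\dim Z-\dim M+z_w(M)=d-\Delta_w(M)+z_w(M).\qedhere
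\]
\end{proof}

\subsection{Proof of Theorem \ref{redundant}}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $\tY_n$ be the locus of points with $n$-dimensional stabilizer, and let $H_n$ be its preimage in $H$. The fiber of $H$ over a point is the annihilator of the tangent space to the orbit, so
\[
\dim H_n=\dim\tY_n+\dim\tY-\dim G+n .
\]
A nilpotent element of a parabolic subalgebra lies in its derived algebra, so $\tY^e$ is the preimage of $Y^e$. By Proposition \ref{fixed}, the pairs $(y,x)\in\tY\times Ge$ with $x$ stabilizing $y$ form a variety of dimension $\dim\tY-\Delta(e)$. Hence $\dim\tY_n+n\ge\dim\tY-\Delta(e)$ for some $n>0$. For this $n$,
\begin{equation}\label{Hn}
\dim H_n\ge d-\Delta(e).
\end{equation}
Proposition \ref{reducible} gives $\dim H\le d-\min(0,\kappa)$, which proves the first claim.

Under the hypothesis of the second claim, $H$ is a local complete intersection of dimension $d$ and is smooth outside codimension two. It is therefore normal. It is connected, since scaling contracts it onto $\tY$, and so it is irreducible. The open set $\tY_0$ is nonempty, as otherwise the open stratum would give $\dim H>d$. Thus $H_0$ is dense in $H$, and $\dim H_n<d$ for $n>0$. Now \eqref{Hn} gives $\Delta(e)\ge1$.
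\end{proof}

We return to reductive $G$ and arbitrary genus.

\begin{cor}\label{mixed}
For $M\ne G$, $w\in W^k$ and nilpotent $e\in\fm$, we have
\[
\Delta_w(M)+\Delta^{M,w}(e)-z(M)\ge\kappa .
\]
\end{cor}

\begin{proof}
This is clear if $\Delta^{M,w}(e)\ge0$. Otherwise, apply Theorem \ref{bound} to $M$. It provides a Levi subgroup $M_1\subsetneq M$ and $u\in W_M^k$ with
\[
\Delta^{M,w}(e)\ge\dim\B_{M,w}-\dim\B_{M_1,uw}-\bigl(z(M_1)-z(M)\bigr).
\]
Adding $\Delta_w(M)-z(M)$ to the right side gives $\Delta_{uw}(M_1)-z(M_1)\ge\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{redundant}]
Lemma \ref{maximal} gives $\kappa\ge1$, so $\Delta(e)\ge0$ by Theorem \ref{bound}. Suppose that $\Delta(e)=0$ for some nilpotent $e\ne0$.

If $g\ge1$, Proposition \ref{fixed} shows that $g=1$ and that $e$ acts trivially on $Y$. Then some simple factor of $\fg'$ lies in every $\fl_i$. Its fundamental coweights have defect $0$, contradicting (a).

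So $g=0$, and by Theorem \ref{bound} there are $M\ne G$ and $w$ with $\Delta_w(M)-z_w(M)\le1$. Choose $M'$ as in Lemma \ref{maximal}. Then
\[
1\ge\Delta_w(M)-z_w(M)\ge\Delta_w(M)-z(M)\ge\Delta_w(M')-1\ge1 .
\]
Hence $\Delta_w(M')=2$ and $z_w(M)=z(M)$. Let $s$ be a $W$-conjugate of a fundamental coweight $\omega$ with centralizer $M'$. Then $\Delta(\omega)=2$ and $w$ attains the minimum in \eqref{semisimple}. So $L_i\,w_i^{-1}s$ is a component of $G\omega\cap\fl_i$ of maximal dimension. It lies in $[\fl_i,\fl_i]$ because $s\in\fz(\fm)\cap\fg'$ and $z_w(M)=z(M)$. This is impossible when some $L_i=T$.
\end{proof}

\section{Moduli of Parabolic Bundles}

\subsection{Outline}
Let $\ad\E\subset\ad E$ be the sheaf of sections whose value at each $x_i$ lies in the given parabolic subalgebra. Then $H^0(X,\ad\E)$ is the Lie algebra of the affine algebraic group $\Aut(\E)$. For a nilpotent element $e$ with orbit $O$, let $\N(e)$ be the stack of pairs $(\E,f)$, where $f\in H^0(X,\ad\E)$ lies in $O$ at a general point of $X$. The key computation is the following.

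\begin{thm}\label{nilp}
We have $\dim\N(e)=\dim\B-\Delta(e)$. If $X=\mathbb{P}^1$, this dimension is attained on the locus where $E$ is trivial.
\end{thm}

Our stacks are locally of finite type over $\mathbb{C}$ and have countable atlases. In particular, the target of a surjective representable morphism has dimension at most that of the source.

\subsection{Nilpotent endomorphisms}

\begin{lmm}\label{borel}
If all $P_i$ are Borel subgroups, then $\dim\N(e)\le(g-1)\dim G^e+k\,b_G(e)$.
\end{lmm}

\begin{proof}
Let $\fg=\bigoplus\fg_j$ be a Jacobson--Morozov grading for $e\in\fg_2$, chosen with $\ft\subset\fg_0$, and let $Q$ have Lie algebra $\fg_{\ge0}$. We use the following standard facts: $G^e\subset Q$; $[\fq,e]=\fg_{\ge2}$; the map $\ad e\colon\fg_{-1}\to\fg_1$ is bijective; and $\dim G^e=\dim\fg_0+\dim\fg_1$.

Let $(\E,f)\in\N(e)$. Where $f$ lies in $O=G/G^e$, it defines a reduction of $E$ to $Q$. This reduction extends over $X$ because $G/Q$ is projective. Let $\F_j$ be the intersection of $\ad\E$ with the subbundle of $\ad E$ associated with $\fg_{\ge j}$. Then $f\in H^0(X,\F_2)$. By the Bruhat decomposition, the Borel subalgebra at $x_i$ becomes some $\mathfrak{b}_i\supset\ft$ in a suitable trivialization of the $Q$-bundle at $x_i$.

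So $\N(e)$ is covered by finitely many stacks $\mathcal{M}$, indexed by $(\mathfrak{b}_i)$. A point of $\mathcal{M}$ is a $Q$-bundle with reductions to $Q\cap B_i$ at the $x_i$, together with a section $f$ of $\F_2$ that lies generically in the open orbit $Qe\subset\fg_{\ge2}$. The deformation complex of such a point is
\[
\ad f\colon\F_0\longrightarrow\F_2 .
\]
Its cokernel is torsion, so its $\mathbb{H}^2$ vanishes. Write $\mathcal{G}_j=\F_j/\F_{j+1}$. The local dimension of $\mathcal{M}$ is then at most
\[
\dim\mathbb{H}^1-\dim\mathbb{H}^0=-\chi(\F_0)+\chi(\F_2)=-\chi(\mathcal{G}_0)-\chi(\mathcal{G}_1).
\]

The sheaf $\mathcal{G}_j$ is a subsheaf of the bundle associated with $\fg_j$, of colength $\sum_i\dim\fg_j/(\fg_j\cap\mathfrak{b}_i)$. The bundles associated with $\fg_j$ and $\fg_{-j}$ are dual, and each $\mathfrak{b}_i$ contains exactly one root from every opposite pair. Riemann--Roch therefore gives
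\begin{align*}
-\chi(\mathcal{G}_0)&=(g-1)\dim\fg_0+\tfrac k2(\dim\fg_0-\dim T),\\
-\chi(\mathcal{G}_1)-\chi(\mathcal{G}_{-1})&=(2g-2+k)\dim\fg_1 .
\end{align*}
The map $\ad f\colon\mathcal{G}_{-1}\to\mathcal{G}_1$ is generically an isomorphism of vector bundles, so $\chi(\mathcal{G}_1)\ge\chi(\mathcal{G}_{-1})$. Hence $-\chi(\mathcal{G}_1)\le(g-1+\frac k2)\dim\fg_1$. Adding the two estimates and using $b_G(e)=\frac12(\dim G^e-\dim T)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nilp}]
Choose Borel subgroups $B_i\subset P_i$. The stack in Lemma \ref{borel} maps to $\N(e)$ by coarsening the flags. For $(\E,f)\in\N(e)$, each value $f(x_i)$ lies in $\oO$. So by Lemma \ref{fibers} the fiber over $(\E,f)$ is nonempty and has dimension at least $\sum_ib(O,L_i)$. Therefore
\[
\dim\N(e)\le(g-1)\dim G^e+\sum_i\bigl(b_G(e)-b(O,L_i)\bigr)=\dim\B-\Delta(e).
\]

For the reverse inequality, consider the open substack where $f$ lies in $O$ at every point. It is a fiber bundle with fiber $Y^e$ over the stack $\Bun_{G^e}(X)$. The latter is smooth, and has dimension $(g-1)\dim G^e$ at the trivial bundle. By Proposition \ref{fixed},
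\[
(g-1)\dim G^e+\dim Y^e=\dim\B-\Delta(e).
\]
On $\mathbb{P}^1$ the trivial $G^e$-bundle is an open point of $\Bun_{G^e}(X)$, which gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\mathcal{A}$ be the stack of pairs $(\E,f)$, where $f$ is a nonzero section of $\ad\E$ with values in $\fg'$. For $n>0$, its fibers over $\B^n$ have dimension $n$. Thus $\eta(\B)=\dim\B-\dim\mathcal{A}$.

\begin{prp}\label{eta}
The number $\eta(\B)$ is the least of $\kappa$ and the defects $\Delta(e)$ of the nonzero rigid nilpotent elements. If $X=\mathbb{P}^1$, then $\dim\mathcal{A}$ is attained on the locus where $E$ is trivial.
\end{prp}

\begin{proof}
As in \cite[2.10.5]{BD}, we use the Jordan decomposition $f=f_s+f_n$ in the Lie algebra of $\Aut(\E)$. Invariant polynomials of $f_s$ are constant on $X$, so $f_s$ is everywhere conjugate to a single $s\in\ft\cap\fg'$. It defines a reduction of $E$ to the centralizer $M$ of $s$. The parabolic structure at $x_i$ is a point of $(G/P_i)^s$, which is a union of varieties $Mw_iP_i/P_i$. Thus $\E$ comes from a point of some $\B_{M,w}$, and $f_n$ is a nilpotent infinitesimal automorphism of that point.

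It follows that $\mathcal{A}$ is covered by the images of finitely many stacks
\begin{equation}\label{pieces}
\{s\in\fz(\fm)\cap\fg'\mid G^s=M\}\times\N^{M,w}(e).
\end{equation}
Here $\N^{M,w}(e)$ is the stack of Theorem \ref{nilp} for $\B_{M,w}$, the element $e\in\fm$ is nilpotent, and $(M,e)\ne(G,0)$. The maps to $\mathcal{A}$ are representable. They have finite fibers, because $f$ determines $s$ up to $W$, and $f$ and $s$ together determine the reduction. Theorem \ref{nilp} now gives
\[
\eta(\B)=\min_{(M,e)\ne(G,0),\ w}\bigl(\Delta_w(M)+\Delta^{M,w}(e)-z(M)\bigr),
\]
as well as the assertion about trivial bundles.

By Corollary \ref{mixed}, the terms with $M\ne G$ have minimum $\kappa$, attained at $e=0$. The terms with $M=G$ are the defects $\Delta(e)$. If $e$ is not rigid, then Lemma \ref{induced} and Corollary \ref{mixed} give $\Delta(e)>\kappa$, so this term may be omitted.
\end{proof}

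\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{eta} and Lemma \ref{maximal} give the formula for $\eta(\B)$. They also show that $\eta(\B)>0$ if and only if (a) and (b) hold.

Put $m'=m-\dim Z(G)$. If $m'=0$, then by definition $\B$ is almost very good exactly when $\eta(\B)>0$. Suppose that $m'>0$. Since $\B^{m'}$ is open and nonempty, we have $\eta(\B)\le-m'<0$. It remains to show that $\B$ is not almost very good in this case.

By Theorem \ref{bound} and Proposition \ref{eta}, we have $\eta(\B)=\kappa$. Choose $M\ne G$ and $w$ attaining $\kappa$, and a parabolic subgroup $Q=MU$. The degree of the vector bundle associated with $\fu$ is locally constant on $\B_{M,w}$, and it takes arbitrarily large values, already on bundles induced from $T$. By Riemann--Roch, there is a component of $\B_{M,w}$ on which every induced parabolic $G$-bundle has $\dim\Aut(\E)>m$. As $\B_{M,w}$ has pure dimension, the part of \eqref{pieces} with $e=0$ over this component has dimension $\dim\B-\kappa$. Hence, for some $n>m'$,
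\[
\codim\B^n\le n+\kappa\le n-m'.
\]
So $\B$ is not almost very good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quotient}]
The locus where $E$ is trivial is the open substack $G\backslash Y$ of $\B$. By Proposition \ref{eta}, it has the same invariant $\eta$ as $\B$. That invariant is positive exactly when $(G/Z(G))\backslash Y$ is very good.
\end{proof}

\section{Examples}

\subsection{Outline}
In this section $X=\mathbb{P}^1$, so that
\[
2\Delta(x)=(k-2)\dim O-\sum_i\dim(\oO\cap\fl_i).
\]
We prove Corollary \ref{explicit} and give two examples where (a) holds and (b) fails.

\subsection{Proof of Corollary \ref{explicit}}
For part (1), we have $\Delta(x)=\frac12(k-2)\dim Gx$ for semisimple or nilpotent $x$. An orbit $G\omega$ has dimension $2$ in type $A_1$ and dimension at least $4$ otherwise. The claim follows from Theorem \ref{main}.

For part (2), we first check that $\dim(\oO\cap\fl)\le\rho(L)\dim O$ for every nilpotent or semisimple orbit $O$. The nilpotent case is immediate. For $s\in\ft$, let $\fu$ be the nilradical of a parabolic subalgebra with Levi factor $\fg^s$. A Richardson element $y\in\fl\cap\fu$ for $L$ satisfies $\dim Ly=\dim Ls$ and $\dim Gy\le2\dim\fu=\dim Gs$. This proves the semisimple case. Thus
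\[
2\Delta(x)\ge\epsilon\dim O,\qquad\text{where }\epsilon=k-2-\sum_i\rho(L_i).
\]
If $\epsilon d_G>2$, then $\Delta(\omega)>1$ and $\Delta(e)>0$ for $e\ne0$. Since defects are integers, (a) and (b) hold.

For part (3) we use the following table. The values of $\max_{L\ne G}\rho(L)$ come from \cite[Theorem 1.7]{BLST}, which is stated in good characteristic; the orbit data are the same over $\mathbb{C}$.
\[
\begin{array}{c|ccccc}
G&G_2&F_4&E_6&E_7&E_8\\\hline
\max\rho(L)&1/3&1/2&7/11&11/17&17/29\\
d_G&10&30&32&54&114\\
L_0&A_1\text{ (long)}&B_3&D_5&E_6&E_7\\
\dim O_{\min}&6&16&22&34&58\\
\dim(\oO_{\min}\cap\fl_0)&2&8&14&22&34
\end{array}
\]
The first two rows and part (2) show that the stated values of $k$ suffice. For smaller $k$, take all $L_i=L_0$. The last two rows then give $\Delta(e)\le0$ for $e$ in the minimal orbit $O_{\min}$, which is rigid. \qed

\subsection{The rigid orbits are needed}

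\begin{exa}\label{g2}
Let $G=G_2$, with all $P_i$ proper. Condition (a) fails for $k\le2$, and $\B$ is very good for $k\ge4$. For $k=3$ we have $2\Delta(x)\ge\dim O-6$. Both orbits $G\omega$ have dimension $10$, so (a) holds. The only nonzero nilpotent orbit of dimension at most $6$ is $O_{\min}$, and it meets $\fl_i$ exactly when $L_i$ has a long root. So for $k=3$ the stack $\B$ is very good unless all three $L_i$ have a long root. In that remaining case (b) fails, and $ADS$ is reducible by Theorem \ref{ds}.
\end{exa}

\begin{exa}\label{so9}
Let $G=\mathrm{SO}(9)$ and $k=3$, with $L_1=L_2=\mathrm{GL}(2)\times\mathrm{GL}(2)$ and $L_3=\mathrm{GL}(4)$. Labelling nilpotent orbits by Jordan type, we find
\[
\begin{array}{c|cccc|cc}
x&\omega_1&\omega_2&\omega_3&\omega_4&(2^2,1^5)&(2^4,1)\\\hline
\dim O&14&22&24&20&12&16\\
\dim(\oO\cap\fl_1)&2&4&4&4&2&4\\
\dim(\oO\cap\fl_3)&6&10&10&8&6&8\\
\Delta(x)&2&2&3&2&1&0
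\end{array}
\]
Thus (a) holds and the minimal orbit has positive defect, but (b) fails for the rigid orbit $(2^4,1)$. So (b) cannot be restricted to the minimal orbit.
\end{exa}

\section{Application to the Deligne-Simpson Problem}

\subsection{Outline}
We prove Theorem \ref{ds} by the method of \cite[Section 7]{So1}, fibering the solutions over parabolic structures. Here $X=\mathbb{P}^1$, the group $G$ is semisimple and simply connected, and (a) holds. By Theorems \ref{main} and \ref{redundant}, we have $\eta(\B)\ge0$, with strict inequality exactly when (b) holds. Let $\fu_i$ be the nilradical of $\fp_i$. The $P_i$-orbit of $\zeta_i$ is $\zeta_i+\fu_i$.

\subsection{The very good property and the additive problem}

\begin{proof}[Proof of Theorem \ref{ds}(1)]
The variety $ADS$ is cut out of $\prod G\zeta_i$ by $\dim G$ equations, so all its components have dimension at least $N$. The projection $\prod G\zeta_i=\prod G/L_i\to Y$ is an affine bundle. On the fiber over $y$, the map $(A_i)\mapsto\sum A_i$ is affine, and its linear part has image $\fg_y^\perp$. So the fiber of $ADS$ over $y$ is nonempty exactly when $\sum A_i$ is orthogonal to $\fg_y$. It is then an affine space of dimension $\dim Y-\dim G+\dim\fg_y$.

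Let $Y_n$ be the locus where $\dim\fg_y=n$. As $\eta(\B)\ge0$, we have $\dim Y_n+n\le\dim Y$ for all $n$. Hence $Y_0$ is nonempty and $\dim ADS=N$. The part of $ADS$ over $Y_0$ is irreducible of dimension $N$. If (b) holds, the other parts have smaller dimension, and $ADS$ is irreducible.

If (b) fails, choose a nilpotent $e\ne0$ with $\Delta(e)=0$. By Proposition \ref{fixed}, the pairs $(y,x)$ with $x\in Ge\cap\fg_y$ form a variety of dimension $\dim Y$. Choose an irreducible subvariety $I$ of this dimension lying over a single $Y_n$; necessarily $n>0$. Let $Y'$ be the closure in $Y_n$ of its image. The spaces $\fg_y$ form a vector bundle over $Y'$, whose total dimension is $\dim Y'+n\le\dim Y$. So $I$ is dense in this bundle. It follows that $\dim Y'+n=\dim Y$, and that $\fg_y$ consists of nilpotent elements for all $y\in Y'$.

A nilpotent element of $\fp_i$ lies in $[\fp_i,\fp_i]$, which is orthogonal to $\zeta_i+\fu_i$. The fibers of $ADS$ over $Y'$ are therefore nonempty, and they form a second component of dimension $N$.
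\end{proof}

\subsection{The very good property and the multiplicative problem}

\begin{proof}[Proof of Theorem \ref{ds}(2)]
Consider logarithmic connections on $E$ whose residue at $x_i$ lies in $\zeta_i+\fu_i$ with respect to the $P_i$-reduction. They form a torsor under the sheaf $(\ad\E)^*\otimes\Omega^1_X$. By Serre duality, for $\E\in\B^n$ the space of such connections is either empty or an affine space of dimension $\dim\B+n$. It is nonempty when $n=0$.

Add a trivialization of $E$ at an unmarked base point. The resulting objects have no automorphisms and form an algebraic space $R$. Since $G$ is simply connected, $\B$ is irreducible. So the part $R_0$ of $R$ over $\B^0$ is smooth, connected and nonempty, of dimension $2\dim\B+\dim G=N$. Since $\eta(\B)>0$, its complement is covered by countably many varieties of dimension less than $N$.

Each residue is conjugate to $\zeta_i$, and $\ad\zeta_i$ has no nonzero integer eigenvalue. The connection is thus analytically equivalent to $d+\zeta_i\,dz/z$ near $x_i$, and its local monodromy lies in $C_i$. Hence monodromy defines a holomorphic map $R\to MDS$. This map is surjective. Indeed, as in \cite{De}, a flat bundle with these local monodromies extends across each $x_i$ by the same local model, and the extension is algebraic by GAGA. The parabolic structure is then determined by the residues.

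Every component of $MDS$ has dimension at least $N$. The connected manifold $R_0$ maps into a single component. Countably many holomorphic images of varieties of dimension less than $N$ cannot cover a nonempty open subset of any other component, so $MDS$ is irreducible. Likewise, the image of $R$ cannot cover a variety of dimension greater than $N$. Thus $\dim MDS=N$, and $MDS$ is a complete intersection in $\prod C_i$.
\end{proof}

\end{document}
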